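# Entropy and Infinite-Time Trajectories of Measured Quantum Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantized symplectic map of the torus that is measured after every step, and let time go to infinity *before* taking the semiclassical limit. For every smooth map, the rate at which the record produces information tends to the Kolmogorov–Sinai entropy as the Planck constant, and then the measurement width, tend to zero. No hyperbolicity or ergodicity is assumed. For coherent state measurements the entropy of each fixed partition converges to its classical value. This proves, on the torus, the fixed-partition form of a conjecture of Słomczyński and Życzkowski.

We deduce that the measured particle follows a classical orbit for all time, in Ornstein's $\bar d$ distance, if the classical map is Bernoulli. When the measured system has a unique attracting state, this condition is also necessary.

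## 1. Introduction

A particle that is observed again and again leaves a random record, its quantum trajectory. Borns-Weil and Oltman [BO22] proved that on the quantized torus this record is asymptotically classical up to the Ehrenfest time. That time is only logarithmic in the Planck constant, and an observation can last far longer. Does the infinite record still have the entropy of the classical system? Does it still look like a classical orbit?

We answer both questions for all smooth symplectic maps. The second answer reverses the picture at short times. Chaos shortens the Ehrenfest time, but over infinite times it is the Bernoulli maps whose quantum trajectories remain classical.

### 1.1. Model

Let $X=\mathbb T^{2d}$, with Lebesgue measure $\mu$. Let $\mathcal H_N$ be the quantized torus, of dimension $N^d$, where $N$ is even and $\hbar=(2\pi N)^{-1}$. Let $\phi$ be a smooth symplectomorphism of $X$ with quantization $U=U_N$ (§2.2). Before each application of $U$ we measure with Kraus operators $A_q$, $q\in(\Omega,\nu)$, whose symbols are $f_q$ (§2.3).

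For a word $w=(q_0,\dots,q_{n-1})$, put
$$K_w=UA_{q_{n-1}}\cdots UA_{q_0},\qquad F_w(z)=\prod_{t<n}f_{q_t}(\phi^tz).$$
The quantum record with initial state $\rho$ and the classical record have the densities
$$\mathbb P^{(n)}_{N,\rho}(w)=\operatorname{tr}(K_w\rho K_w^*),\qquad P^{(n)}(w)=\int_X|F_w|^2\,d\mu$$
with respect to $\nu^n$. For $\rho=N^{-d}I$ the quantum record is a stationary process $\mathbb P_N$. The classical record is a stationary process $P$. Writing $H(p)=-\int p\log p\,d\nu^n$, we set
$$h_N=\lim_{n\to\infty}\frac{H(\mathbb P_N^{(n)})}n,\qquad h_{\rm cl}=\lim_{n\to\infty}\frac{H(P^{(n)})}n,\qquad h_{\rm noise}=-\iint|f_q|^2\log|f_q|^2\,d\nu\, d\mu .$$
The last quantity is the entropy of the detector's own error. It vanishes for projective measurements. Finally, $h_{\rm KS}$ denotes the Kolmogorov–Sinai entropy of $(\phi,\mu)$.

**Theorem (Main result).** *Take measurements whose width $\sigma$ tends to zero, in the sense of Definition 2.3.*

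1. *For every $\phi$,*
$$\lim_{\sigma\to0}\limsup_{N\to\infty}|h_N-h_{\rm noise}-h_{\rm KS}|=0 .$$
2. *If $\phi$ is Bernoulli, the measured trajectory can be coupled to a classical orbit so that their mean distance, over all time, tends to zero in the same limit.*
3. *If the measured system has a unique attracting state, such couplings exist only when $\phi$ is Bernoulli.*

Stronger statements are in §3.1. They include exact limits at a fixed width, the coherent state measurement, and arbitrary initial states. The limit $\sigma\to0$ cannot be dropped in general (§4.2). We obtain no rate of convergence.

The proof has three parts.

- The system can remember at most $d\log N$ units of information. It is therefore enough to understand records whose length is a large but fixed multiple of $\log N$.
- Such a record consists of boundedly many windows, each shorter than the Ehrenfest time. With high probability all of them are classically typical.
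- A convexity inequality, derived from Oseledets' theorem, shows that few chains of wave packets are compatible with a typical record. Interference between them cannot lower the entropy by much.

### 1.2. Previous Work

Benoist, Fraas and Fröhlich [BFF22] proved convergence of the record for a fixed number of measurements, and [BO22] reached logarithmic times. For noise-averaged states, Hernández, Ranard and Riedel [HRR25] and Galkowski and Zworski [GZ24] obtained longer times. Their results need much more diffusion than a smooth measurement of fixed width provides.

Zurek and Paz [ZP94] argued that a monitored chaotic system produces entropy at a rate set by its Lyapunov exponents. The quantum dynamical entropies of [CNT87, AF94] vanish in finite dimensions. For cat maps, Benatti et al. [B+03] recovered $h_{\rm KS}$ from them on logarithmic time scales.

Słomczyński and Życzkowski [SZ94] used the entropy of a coherent state record instead. They proved a semiclassical upper bound and conjectured convergence to $h_{\rm KS}$; see also [SZ98]. We prove the lower bound. We also explain in §4.3 why the supremum over partitions must be taken after the semiclassical limit.

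For classical noise, the corresponding question was studied by Kifer [Ki84] for hyperbolic attractors, and a general conjecture appears in [O+00]. The use of $\bar d$ to express stability over infinite times comes from Ornstein and Weiss [OW91].

Several ideas in the proof are borrowed. The decoupling inequality in Lemma 3.2 is used in [BJPP18]. Our bound on long products of Kraus operators plays the role of the hyperbolic dispersion estimates of Anantharaman and Nonnenmacher [An08, AN07], which assume Anosov dynamics. The count of cubes in Appendix B follows Ruelle [Ru78].

## 2. Background

### 2.1. The Quantized Torus

We use the Weyl quantization $\operatorname{Op}_N$ and the periodization map $\Pi_N:\mathcal S(\mathbb R^d)\to\mathcal H_N$, as in [BD96, BO22]. The map $\Pi_N$ intertwines the planar and toral quantizations of periodic symbols and of integer symplectic matrices.

Let $g_\hbar(x)=(\pi\hbar)^{-d/4}e^{-|x|^2/2\hbar}$. For $z\in X$ and $S\in \mathrm{Sp}(2d,\mathbb R)$, set
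$$|z,S\rangle=\Pi_N\widehat T_z\widehat Sg_\hbar,\qquad |z\rangle=|z,I\rangle,$$
where $\widehat T_z$ is the Weyl translation and $\widehat S$ is the metaplectic operator. These vectors are defined up to phases, which we fix measurably. One has [BD96]
$$N^d\int_X|z\rangle\langle z|\,d\mu(z)=I.\tag{2.1}$$

Poisson summation and the planar Gaussian integral give, uniformly for $\|S\|\le\hbar^{-1/8}$,
$$\langle z,S|z,S\rangle=1+O(\hbar^\infty),\qquad N^d|\langle z'|z,S\rangle|^2=\gamma_S(z'-z)+O(\hbar^\infty).\tag{2.2}$$
Here $\gamma_S$ is the centered Gaussian density with covariance $\frac\hbar2(I+SS^T)$, and $z'-z$ is the shortest lift. In particular,
$$\gamma_S\le CN^d/J(S),\qquad J(S):=\prod_i\max(1,s_i),$$
where the $s_i$ are the singular values of $S$. We write $J_t(z)=J(D\phi^t(z))$.

By (2.1), $Vu(z)=N^{d/2}\langle z|u\rangle$ is an isometry into $L^2(X)$. For bounded measurable $a$, put $\operatorname{Op}^+(a)=V^*aV$. Then
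$$\operatorname{Op}^+(a)^*\operatorname{Op}^+(a)\le \operatorname{Op}^+(|a|^2).\tag{2.3}$$

### 2.2. Evolution Procedure

**Definition 2.1.** Unitary operators $U=U_N$ *quantize* $\phi$ if the following hold.

- **(Q1)** For all $z,S$ there is a real $\theta$ such that
$$\big\|U|z,S\rangle-e^{i\theta}|\phi z,D\phi(z)S\rangle\big\|\le C\hbar^{1/2}\|S\|^C.$$
- **(Q2)** For each $\varepsilon>0$, $\langle z'|U|z\rangle=O(\hbar^\infty)$ uniformly on $\operatorname{dist}(z',\phi z)\ge\hbar^{1/2-\varepsilon}$.

**Proposition 2.2.** *Metaplectic operators $\widehat M_N$ with $M\in\mathrm{Sp}(2d,\mathbb Z)$, propagators of $\operatorname{Op}_N(p_t)$ for smooth real $p_t$, and finite products of these quantize the corresponding maps.*

This is standard. The argument is recalled in Appendix A.

### 2.3. Measurement Procedure

The outcome space $\Omega$ is a compact metric space with a finite Borel measure $\nu$. We always assume
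$$\int A_q^*A_q\,d\nu=\int A_qA_q^*\,d\nu=I .$$
The second identity follows from the first for normal operators, such as position measurements or quantizations of real symbols. It says that the channel
$$\Phi(\rho)=\int UA_q\rho A_q^*U^*\,d\nu$$
fixes $I$. We call $\Phi$ *primitive* if $\Phi^t(\rho)\to N^{-d}I$ for every density operator $\rho$.

We consider three kinds of measurement.

- **Smooth.** The $f_q$ are independent of $N$, measurable in $q$, bounded in $C^\infty(X)$, and satisfy $\int|f_q|^2d\nu=1$. Also $\|A_q-\operatorname{Op}_N(f_q)\|\le C\hbar^{1/2}$.
- **Projective.** $\Omega$ is finite, with counting measure. The $f_q$ are the indicator functions of a partition of the position torus into boxes, and $A_q$ is multiplication by $f_q$.
- **Coherent.** $(\Omega,\nu)=(X,\mu)$ and $A_z=N^{d/2}\langle z|z\rangle^{-1/2}|z\rangle\langle z|$.

The coherent record is the stationary Markov chain with marginal density $\langle z|z\rangle$ and transition density
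$$p(z,z')=N^d|\langle z'|U|z\rangle|^2/\langle z|z\rangle.\tag{2.4}$$
For a finite partition $\alpha$ of $X$, let $h_N(\alpha)$ be the entropy rate of the $\alpha$-itinerary of this chain. This is the coherent states entropy of [SZ94, SZ98].

For smooth and projective measurements, we regard the classical record as a two-sided sequence coupled to its initial point $z$. Given $z$, the $q_t$ are independent, with densities $|f_{q_t}(\phi^tz)|^2$.

**Definition 2.3.** A smooth or projective measurement is *generating* if $z$ is almost surely a function of the classical record. A family of such measurements, indexed by $\sigma>0$, is *resolving* if there are finite-valued measurable estimators $\hat z(q_{-k},\dots,q_k)\in X$ that tend to $z$ in probability as $\sigma\to0$. Both $k$ and $\hat z$ may depend on $\sigma$.

Applying the estimator to the quantum record gives the *estimated trajectory* $\hat z_t=\hat z(q_{t-k},\dots,q_{t+k})$. Its law is denoted by $\widehat{\mathbb P}_N^\sigma$.

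### 2.4. Ergodic Theory

For stationary processes in a compact metric space, $\bar d$ is the minimum of $\mathbb E\operatorname{dist}(q_0,q_0')$ over stationary couplings. Finite sets carry the discrete metric. A system is *Bernoulli* if it is isomorphic to an independent, identically distributed process.

We use three known results.

**(E1) Oseledets' theorem and Pesin's formula** [Pe77, BP07]. Almost every $z$ has Lyapunov exponents $\lambda_i(z)$ and Oseledets projections $\pi_i(z)$, with
$$\log\|\pi_i(z)D\phi^{-t}(\phi^tz)\|=-\lambda_i(z)t+o(|t|)\quad\text{as }t\to\pm\infty.$$
Moreover, $t^{-1}\log J_t(z)$ tends to the sum $\lambda^+(z)$ of the positive exponents, counted with multiplicity, and $\int\lambda^+d\mu=h_{\rm KS}$.

**(E2) The Shannon–McMillan theorem for densities** [Mo61, Ba85]. For a stationary process with densities $P^{(n)}$ and finite entropy rate, $-n^{-1}\log P^{(n)}$ converges in $L^1$ to a shift-invariant function.

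**(E3) Ornstein theory** [Or74, Sh96]. The Bernoulli property passes to factors, to increasing limits of factors, and to $\bar d$-limits of finite-valued processes. Weak Bernoulli processes are Bernoulli. If stationary processes on a fixed finite alphabet converge to a Bernoulli process in distribution and in entropy, then they converge in $\bar d$.

The last assertion is often stated for ergodic approximants. The general case follows by ergodic decomposition, because the limit is ergodic, entropy is affine and upper semicontinuous, and $\bar d$ is convex.

## 3. Main Results and Proofs

### 3.1. Statements

Throughout, $\phi$ is any smooth symplectomorphism of $X$ and $U_N$ is any quantization of it. Define the *information defect*
$$\Delta=h_{\rm KS}-(h_{\rm cl}-h_{\rm noise}).$$
It is a classical quantity: the part of the entropy that the detector misses.

**Theorem 1.** *For every smooth or projective measurement, $\Delta\ge0$ and*
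$$h_{\rm cl}-\Delta\le\liminf_{N\to\infty}h_N\le\limsup_{N\to\infty}h_N\le h_{\rm cl}.\tag{3.1}$$
*For a generating measurement $\Delta=0$, so that $h_N\to h_{\rm noise}+h_{\rm KS}$. For a resolving family, $\Delta\to0$ as $\sigma\to0$.*

**Theorem 2.** *For the coherent measurement and every finite measurable partition $\alpha$,*
$$\lim_{N\to\infty}h_N(\alpha)=h_\mu(\phi,\alpha).$$
*In particular, $\sup_\alpha\lim_N h_N(\alpha)=h_{\rm KS}$.*

Let $\mathbb O$ be the law of the orbit $(\phi^tz)_{t\in\mathbb Z}$, with $z$ distributed according to $\mu$.

**Theorem 3.**

*(a) For the coherent measurement, $\bar d(\mathbb P_N,\mathbb O)\to0$ if and only if $\phi$ is Bernoulli.*

*(b) For a resolving family, if $\phi$ is Bernoulli, then*
$$\lim_{\sigma\to0}\limsup_{N\to\infty}\bar d(\widehat{\mathbb P}_N^\sigma,\mathbb O)=0 .$$
*The converse holds if, for each $\sigma$, the channel is primitive for large $N$.*

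*(c) If $\phi$ is Bernoulli and the measurement is smooth or projective, then $\bar d(\mathbb P_N,P)\to0$ along every sequence on which $h_N\to h_{\rm cl}$. In particular, this holds for generating measurements.*

**Corollary 3.1.** *Suppose that $\phi$ is Bernoulli and $\Phi$ is primitive. Let $\epsilon_N$ be the distance in (a) or (b), and in case (a) let $\hat z_t$ be the record itself. For every initial state $\rho$ and $\mathbb P_{N,\rho}$-almost every record, there is a point $z$ with equidistributed orbit such that*
$$\lim_{n\to\infty}\frac1n\sum_{k\le t<n}\operatorname{dist}(\hat z_t,\phi^tz)=\epsilon_N .$$

### 3.2. Reduction to Logarithmic Times

**Lemma 3.2.** *For every $n$,*
$$h_N\ge \frac{H(\mathbb P_N^{(n)})-d\log N}{n}.$$
*The same inequality holds for the $\alpha$-itinerary of the coherent record.*

*Proof.* Since $\operatorname{tr}(BB')\le\operatorname{tr}B\operatorname{tr}B'$ for positive operators,
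$$\mathbb P_N(ww')=N^{-d}\operatorname{tr}(K_{w'}^*K_{w'}K_wK_w^*)\le N^d\,\mathbb P_N(w)\mathbb P_N(w').$$
This inequality survives integration over the cells of a partition. Taking logarithms and using stationarity, the block entropies satisfy $H_{n+n'}\ge H_n+H_{n'}-d\log N$. Now iterate. ∎

We will bound block entropies by an elementary inequality. If a probability density satisfies $p\le e^{Cn}$, and $M\ge e^{-Cn}$, then
$$H(p)\ge-\log M-2Cn\int_{\{p>M\}}p .\tag{3.2}$$

Fix $\Lambda\ge1$ such that $\|D\phi^t\|,\|D^2\phi^t\|\le e^{\Lambda|t|}$ for $t\ne0$. A *window* has length $m\le c\log N$. We fix $c>0$ so small that each of the finitely many factors $e^{Cm}$ in the one-window estimates below is at most $\hbar^{-1/100}$. These constants $C$ depend only on $\phi$, $U$ and the measurement.

For $0<\varepsilon<1/100$, put $r=\hbar^{1/2-\varepsilon}$. A *pseudo-orbit* is a sequence with $\operatorname{dist}(y_{t+1},\phi y_t)\le r$. It satisfies
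$$\operatorname{dist}(y_t,\phi^ty_0)\le2e^{\Lambda|t|}r,\tag{3.3}$$
which is at most $\hbar^{1/3}$ for $|t|\le m$. We say that $z$ is *linked* to $z'$ if some pseudo-orbit has $y_0=z$ and $y_m=z'$.

**Proposition 3.3.** *Uniformly for $2\le m\le c\log N$:*

*(i) $|\langle z'|U^m|z\rangle|\le CJ_m(z)^{-1/2}$.*

*(ii) $\langle z'|U^m|z\rangle=O(\hbar^\infty)$ unless $z$ is linked to $z'$.*

*(iii) For smooth and projective measurements,*
$$\iint\big\|K_w|z\rangle-F_w(z)U^m|z\rangle\big\|^2\,d\nu^m(w)\,d\mu(z)\to0 .$$

*(iv) The $m$-step density of the chain (2.4) satisfies $p_m(z,z')\le CN^d\hbar^{-2d\varepsilon}J_m(z)^{-1}$.*

The proof is in Appendix A.

The next proposition is the main classical input. In it, $(f_q)$ is either a smooth family as in §2.3 or the family of indicator functions of a partition of $X$ into finite unions of boxes.

**Proposition 3.4.** *Let $\delta>0$. There are an integer $R$ and a finite partition of $X$, modulo null sets, into invariant sets $Y$ of positive measure, with numbers $\lambda_Y,s_Y,h_Y$ such that*
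$$\sum_Y\mu(Y)(\lambda_Y,s_Y,h_Y)=(h_{\rm KS},h_{\rm noise},h_{\rm cl}).$$
*For indicator functions, $s_Y=0$. These data have the following property.*

*Put $m=R\lfloor c\log N/R\rfloor$. Fix $Y$, an integer $L\ge2$, and a sufficiently small $\varepsilon>0$. Then there are sets $G_w\subset Y$, $w\in\Omega^m$, with $\{(z,w):z\in G_w\}$ measurable, such that:*

*(a) $\displaystyle\int_Y\int|F_w(z)|^2\,1_{z\notin G_w}\,d\nu^m(w)\,d\mu(z)\to0$ as $N\to\infty$.*

*(b) On $G_w$, $J_m\ge e^{m(\lambda_Y-2\delta)}$ and $|F_w|^2\le e^{-m(s_Y-2\delta)}$.*

*(c) For $\mathbf w=(w_0,\dots,w_{L-1})$, let $\mathcal C(\mathbf w)$ be the set of $(z_0,\dots,z_L)$ such that, for all $j<L$, $z_j$ lies in $G_{w_j}$ and is linked to $z_{j+1}$. For large $N$ and all $\mathbf w$,*
$$\operatorname{vol}\mathcal C(\mathbf w)\le N^{1-d(L-1)}e^{Lm(\lambda_Y+s_Y-h_Y+9\delta)} .$$

The proof is in Appendix B. We also need to know that little mass leaves $Y$ during a window.

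**Lemma 3.5.** *Let $Y$ be invariant. Let $k_N(z,z')\ge0$ have both marginal densities bounded by $2$, and mass $o(1)$ on $\{\operatorname{dist}(z',\phi^mz)>\hbar^{1/3}\}$. Then $\int_{Y\times Y^c}k_N\to0$.*

*Proof.* For continuous $a$, invariance of $Y$ and $\mu$ gives
$$\int_{Y\times Y^c}k_N\le\iint k_N|1_Y(z')-1_Y(\phi^mz)|\le4\|1_Y-a\|_{L^1}+\iint k_N|a(z')-a(\phi^mz)|.$$
The last term tends to zero, and the first can be made arbitrarily small. ∎

### 3.3. Proof of Theorem 1

**The upper bound.** By (2.1), $\mathbb P_N^{(n)}(w)=\int\|K_w|z\rangle\|^2d\mu$. For fixed $n$, Proposition 3.3(iii) therefore gives $\mathbb P_N^{(n)}\to P^{(n)}$ in $L^1$. The densities are bounded by $C^n$, so their entropies converge. By subadditivity, $h_N\le H(\mathbb P_N^{(n)})/n$. Let $N\to\infty$ and then $n\to\infty$.

**The lower bound.** Fix $\delta,L,\varepsilon,Y$ as in Proposition 3.4, and put $n=Lm$. Set
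$$\tau=N^{-d}\operatorname{tr},\qquad E=\operatorname{Op}^+(1_Y),\qquad \widetilde K_w=U^m\operatorname{Op}^+(F_w1_{G_w}).$$
Let $\widetilde K_{\mathbf w}=\widetilde K_{w_{L-1}}\cdots\widetilde K_{w_0}$. By (2.3),
$$\int\widetilde K_w^*\widetilde K_w\,d\nu^m\le I.\tag{3.4}$$

*Step 1: $E$ is almost invariant.* Use Proposition 3.3(iii), and then Proposition 3.3(ii) with Lemma 3.5. This gives
$$\tau\big((I-E)\Phi^m(E)\big)=\int_Y\int_{Y^c}N^d|\langle z'|U^m|z\rangle|^2\,d\mu(z')\,d\mu(z)+o(1)=o(1).$$
The operators $E$ and $E'=\Phi^m(E)$ lie between $0$ and $I$ and have the same trace. Hence
$$\tau\big((E'-E)^2\big)\le2\tau\big((I-E)E'\big)\to0.$$
It follows that $\tau|E'-E|\to0$. Since $\Phi$ contracts the trace norm,
$$\tau\big((I-E)\Phi^{jm}(E)\big)\to0,\qquad 0\le j\le L.\tag{3.5}$$

*Step 2: removing atypical windows.* Put $D=\int(K_w-\widetilde K_w)^*(K_w-\widetilde K_w)\,d\nu^m$. We split
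$$K_w-\widetilde K_w=N^d\int\big(K_w|z\rangle-F_w(z)U^m|z\rangle\big)\langle z|\,d\mu+U^m\operatorname{Op}^+(F_w1_{G_w^c}).$$
Because $V$ is an isometry, any operator $B=N^d\int|b_z\rangle\langle z|\,d\mu$ satisfies $\tau(B^*B)\le\int\|b_z\|^2d\mu$. Proposition 3.3(iii) thus controls the first term. For the second we use (2.3). We obtain
$$D\le D_0+2\operatorname{Op}^+(b),\qquad b(z)=\int|F_w(z)|^2\,1_{z\notin G_w}\,d\nu^m,$$
where $D_0\ge0$ and $\tau(D_0)\to0$.

Now $b\le1_{Y^c}+b1_Y$, and $\int_Yb\to0$ by Proposition 3.4(a). Since $0\le\Phi^{jm}(E)\le I$, (3.5) yields $\tau(D\Phi^{jm}(E))\to0$.

Expand $K_{\mathbf w}-\widetilde K_{\mathbf w}$ as a telescoping sum, with the factors $\widetilde K$ on the left. Using (3.4), we conclude that
$$\left(\int\tau\big((K_{\mathbf w}-\widetilde K_{\mathbf w})E(K_{\mathbf w}-\widetilde K_{\mathbf w})^*\big)\,d\nu^n\right)^{1/2}\le\sum_{j<L}\tau\big(D\Phi^{jm}(E)\big)^{1/2}\to0.\tag{3.6}$$

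*Step 3: bounding the modified product.* By (2.1),
$$\widetilde K_{\mathbf w}=N^{d(L+1)}\int_{X^{L+1}}\prod_{j<L}\Big[1_{G_{w_j}}(z_j)F_{w_j}(z_j)\langle z_{j+1}|U^m|z_j\rangle\Big]\,|z_L\rangle\langle z_0|\,d\mu^{L+1}.$$
As $L$ is fixed, Proposition 3.3(ii) shows that the complement of $\mathcal C(\mathbf w)$ contributes $O(\hbar^\infty)$. On $\mathcal C(\mathbf w)$ we take absolute values. Propositions 3.3(i) and 3.4(b),(c) give, for large $N$,
$$\|\widetilde K_{\mathbf w}\|^2\le M_Y:=N^{4d+3}e^{-n(2h_Y-\lambda_Y-s_Y-22\delta)}.\tag{3.7}$$

*Step 4: entropy.* Let $p_Y$ be the density of the record with initial state $E/\operatorname{tr}E$. Note that $\tau(E)\to\mu(Y)>0$. By (3.7) and the triangle inequality, wherever $p_Y>4M_Y$ we have
$$p_Y(\mathbf w)\le \frac4{\tau(E)}\,\tau\big((K_{\mathbf w}-\widetilde K_{\mathbf w})E(K_{\mathbf w}-\widetilde K_{\mathbf w})^*\big).$$
This set has $p_Y$-probability $o(1)$ by (3.6). Thus (3.2) gives $H(p_Y)\ge-\log M_Y-o(n)$.

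The density $\mathbb P_N^{(n)}$ is the mixture of the $p_Y$, with weights tending to $\mu(Y)$. Concavity of entropy and Lemma 3.2 now imply
$$\liminf_N h_N\ge2h_{\rm cl}-h_{\rm KS}-h_{\rm noise}-22\delta-\frac{5d+3}{cL}.$$
Let $L\to\infty$ and $\delta\to0$. This proves (3.1), and (3.1) forces $\Delta\ge0$.

**The defect.** The quantity $H(P^{(n)})-nh_{\rm noise}$ is the mutual information between $z$ and $(q_0,\dots,q_{n-1})$. It is at least the mutual information between this word and the first $n$ symbols of the $\alpha$-itinerary of $z$. Consequently, for every finite $\alpha$ and every $k$,
$$h_{\rm cl}-h_{\rm noise}\ge h_\mu(\phi,\alpha)-H\big(\alpha(z)\mid q_{-k},\dots,q_k\big).$$
Take $\alpha$ to be a partition into cubes. For a generating measurement, the last term tends to zero as $k\to\infty$, by martingale convergence. For a resolving family, it tends to zero as $\sigma\to0$, by Fano's inequality. Refining $\alpha$ finishes the proof. ∎

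### 3.4. Proof of Theorem 2

The marginal density of the chain tends uniformly to $1$. Also, the entropy rates of two partitions differ by at most $H(\alpha|\alpha')+H(\alpha'|\alpha)$. We may therefore assume that the atoms of $\alpha$ are finite unions of boxes.

Apply Proposition 3.4 to their indicator functions, so that $h_{\rm cl}=h_\mu(\phi,\alpha)$. Take $\varepsilon<1/(2dL)$ and $n=Lm$.

By (Q2), the first $n$ steps of the chain form a pseudo-orbit with probability $1-O(\hbar^\infty)$. By (3.3), its itinerary in window $j$ agrees with the classical itinerary of $z_{jm}$, except with probability $O(m\hbar^{1/3})$. In particular, itineraries of fixed length converge in law. As before, this gives $\limsup_N h_N(\alpha)\le h_\mu(\phi,\alpha)$.

For the lower bound, condition on $z_0\in Y$, and let $p_Y$ be the law of the itinerary $\mathbf w$. By Lemma 3.5 and stationarity, all the $z_{jm}$ with $j\le L$ lie in $Y$ with probability $1-o(1)$. Proposition 3.4(a) then shows that the event
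$$\mathcal E=\{(z_0,z_m,\dots,z_{Lm})\in\mathcal C(\mathbf w)\}$$
has probability $1-o(1)$.

By Propositions 3.3(iv) and 3.4(b),(c), the probability that $\mathcal E$ occurs together with any specified itinerary is at most
$$C\,N^{1-d(L-1)}e^{n(\lambda_Y-h_Y+9\delta)}\big(CN^d\hbar^{-2d\varepsilon}e^{-m(\lambda_Y-2\delta)}\big)^L\le M_Y':=N^{d+2}e^{-n(h_Y-11\delta)} .$$
Hence $\{p_Y>2M_Y'\}$ has probability at most $2\,\mathrm{Prob}(\mathcal E^c)=o(1)$. Using (3.2), concavity and Lemma 3.2, we get
$$\liminf_Nh_N(\alpha)\ge h_\mu(\phi,\alpha)-11\delta-\frac{2d+2}{cL}.$$
Let $L\to\infty$ and $\delta\to0$. ∎

### 3.5. Proof of Theorem 3

We first pass from the record to its factors.

**Lemma 3.6.** *Consider a smooth or projective measurement. Let $g_t=g(q_{t-k},\dots,q_{t+k})$, where $g$ is measurable and takes finitely many values. Denote its quantum and classical entropy rates by $h_N(g)$ and $h_{\rm cl}(g)$. Then*
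$$\limsup_N h_N(g)\le h_{\rm cl}(g),\qquad\limsup_N\big(h_N-h_N(g)\big)\le h_{\rm cl}-h_{\rm cl}(g).$$
*In particular, $\liminf_N h_N(g)\ge h_{\rm cl}(g)-\Delta$.*

*Proof.* The first inequality follows from convergence of the finite-dimensional laws.

Write $q^n$ and $g^n$ for the blocks with times $0,\dots,n-1$. The conditional entropy $b_n=H(q^n\mid g^n)$, with densities taken relative to $\nu^n$, is subadditive. Moreover,
$$b_n=H(q^n)-H(g^n)+H(g^n\mid q^n).$$
The last term lies in $[0,C_g]$, because $q^n$ determines all but $2k$ of the symbols of $g^n$. Thus
$$h_N-h_N(g)=\inf_n\frac{b_n}n\le\frac{H(q^n)-H(g^n)+C_g}{n}.$$
Let $N\to\infty$ and then $n\to\infty$. The last assertion follows from Theorem 1. ∎

**Sufficiency.** Suppose that $\phi$ is Bernoulli, and fix a partition $\alpha$ of $X$ into cubes.

In case (a), the $\alpha$-itinerary of the chain converges to that of $\phi$ in distribution and, by Theorem 2, in entropy. By (E3) it converges in $\bar d$. A stationary coupling of two factors extends to the original processes. So $\limsup_N\bar d(\mathbb P_N,\mathbb O)$ is at most the diameter of the cubes, which is arbitrary.

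In case (b), put $g=\alpha\circ\hat z$. As $\sigma\to0$, the classical $g$-process tends to the $\alpha$-itinerary of $\phi$ in $\bar d$, hence in distribution and in entropy. Take any $\sigma_j\to0$, and then any $N_j$ growing sufficiently fast. By Lemma 3.6 and $\Delta\to0$, the quantum $g$-processes have the same limit in distribution and in entropy. We conclude as in (a). Since the $N_j$ are subject only to lower bounds, this proves the iterated limit.

In case (c), the classical record is a factor of the product of $\phi$ with an independent sequence of uniform random variables. It is therefore Bernoulli. Let $g$ be a finite partition of $\Omega$ into sets of small diameter. If $h_N\to h_{\rm cl}$, Lemma 3.6 gives $h_N(g)\to h_{\rm cl}(g)$, and (E3) applies again.

**Necessity.** Suppose that $\Phi$ is primitive. Conditional on any past record, the state $T$ steps later tends to $N^{-d}I$ as $T\to\infty$, uniformly in the past. Thus every finite-valued block factor of the record is weak Bernoulli.

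The boundary of a dyadic partition $\alpha$ is $\mu$-null. Convergence to $\mathbb O$ in $\bar d$ therefore implies $\bar d$-convergence of the $\alpha$-itineraries. By (E3), every dyadic itinerary of $\phi$ is Bernoulli, and so is $\phi$.

It remains to check that the coherent channel is primitive. For a density operator $\rho$, the function $\langle z|\rho|z\rangle$ is real analytic and not identically zero. It is positive almost everywhere, so (2.1) shows that $\Phi(\rho)$ is positive definite. By compactness, $\Phi(\rho)\ge\kappa_NN^{-d}I$ for all $\rho$, with $\kappa_N>0$. Doeblin's argument gives primitivity. ∎

*Proof of Corollary 3.1.* Both processes are ergodic, so an optimal coupling can be chosen ergodic. The ergodic theorem gives the conclusion for $\mathbb P_N$-almost every record. Since $\rho\le I$, we have $\mathbb P_{N,\rho}\le N^d\,\mathbb P_N$ on one-sided records. ∎

## 4. Illustrations

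### 4.1. Kicked Maps

Let $d=1$, and let $M\in \mathrm{SL}(2,\mathbb Z)$ have upper right entry $1$. For smooth periodic $v$, take
$$\phi(x,\xi)=M(x,\xi-v'(x)),\qquad U=\widehat M_Ne^{-iv(x)/\hbar}.$$
This class includes the standard map and the matrices simulated in [BO22]. Two consecutive positions determine the phase space point continuously. Position measurements of vanishing width therefore form a resolving family.

Consider $A_q=f(x-q)$, where $f>0$ and $f^2$ is a periodized Gaussian probability density. The averaged measurement multiplies the $(j,k)$ entry of a matrix by $\Gamma((j-k)/N)$, where
$$\Gamma(y)=\int f(x)f(x-y)\,dx .$$
Note that $0<\Gamma(y)<1$ for $y\notin\mathbb Z$.

The channel is primitive. Indeed, it contracts the Hilbert–Schmidt norm, and an eigenvector $B$ with unimodular eigenvalue $\zeta$ must be diagonal and satisfy $UB=\zeta BU$. All entries of $U$ have modulus $N^{-1/2}$, so $B$ is scalar and $\zeta=1$.

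Theorem 3(b) thus applies in both directions.

- For hyperbolic $M$ and small $v$, the map is Anosov and Bernoulli. In the limit of Theorem 3(b), the trajectory from every initial state shadows a classical orbit on average for all time.
- For an elliptic matrix, or a map with an elliptic island, the $\bar d$ convergence fails.

In the Anosov case, expansivity also makes any sufficiently fine projective measurement generating. For such a measurement, $h_N\to h_{\rm KS}$ at a fixed width.

For the standard map, Theorem 1 identifies the limiting information rate with the metric entropy. According to the recent preprint [OA26], this entropy is positive for all large parameters. Our proofs do not use that result.

### 4.2. The Defect Cannot Be Omitted

The following example uses the short quantum periods exploited in [FND03].

**Proposition 4.1.** *Let $M=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $v=0$, with a Gaussian position measurement of any fixed width. Along a sequence of even $N$, the distance $\bar d(\mathbb P_N,P)$ is bounded away from zero and $\limsup h_N<h_{\rm cl}$.*

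*Proof.* Take $N=\operatorname{tr}M^s$ with $s\in3\mathbb N$, which is even, and put $T=2s$. By Cayley–Hamilton, $M^T\equiv-I\pmod N$.

Let $k_t=M^t(1,0)^T$ and $W_k=\operatorname{Op}_N(e^{2\pi ik\cdot z})$. Then $U^*W_{k_t}U=W_{k_{t+1}}$, and the averaged measurement multiplies $W_k$ by $\Gamma(k_2/N)$. Also,
$$\int e^{2\pi iq}A_q^2\,dq=\beta W_{k_0},\qquad\beta=\int f(y)^2e^{-2\pi iy}\,dy\ne0.$$
Since $W_{k_T}W_{k_0}$ is a unimodular scalar,
$$\big|\mathbb E_{\mathbb P_N}e^{2\pi i(q_0+q_T)}\big|=|\beta|^2\prod_{t=1}^{T-1}\Gamma\big((k_t)_2/N\big).$$

Let $\kappa>1$ be the larger eigenvalue of $M$. As $k_t\equiv-k_{t-T}\pmod N$, the distance from $(k_t)_2/N$ to $\mathbb Z$ is $O(\kappa^{-|t-s|})$. The function $\Gamma$ is positive and equals $1-O(y^2)$ near zero. The product is therefore bounded below, independently of $s$.

The corresponding classical expectation is zero, and the two expectations differ by at most $4\pi\bar d(\mathbb P_N,P)$. This proves the first claim. The second follows from Theorems 1 and 3(c). ∎

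### 4.3. The Order of Limits for Coherent States

In [SZ98] the dynamical entropy of a partition is $h_N(\alpha)$ minus the same quantity for $U=I$. By Theorem 2, the subtracted term tends to zero, and the difference tends to $h_\mu(\phi,\alpha)$.

The conjecture is also phrased there with the supremum over $\alpha$ taken at fixed $N$. That version is false. By [SZ98, (5.4) in the arXiv version], the supremum is at least the mean increase in Wehrl entropy of a coherent state under $U$. For $U=\widehat M_N$, (2.2) shows that this increase tends to
$$\tfrac12\log\det\frac{I+MM^T}{2}.$$
For the unit shear this equals $\frac12\log\frac54$, whereas $h_{\rm KS}=0$.

## Appendix A. Coherent States

For $u\in\mathcal S(\mathbb R^d)$, write $u_\hbar(x)=\hbar^{-d/4}u(x/\sqrt\hbar)$. A Riemann sum estimate gives
$$\|\Pi_N\widehat T_zu_\hbar\|\le C\sup_x\langle x\rangle^{d+1}|u(x)|.\tag{A.1}$$
The Schwartz seminorms of the rescaled state $\widehat Sg_\hbar$ are bounded by powers of $\|S\|$. Suppose that a smooth periodic symbol $a$ has Taylor polynomial $a_{j-1}$ of degree $j-1$ at $z$. Rescaling about $z$ and applying (A.1) gives
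$$\big\|\Pi_N\operatorname{Op}_\hbar(a-a_{j-1})\widehat T_z\widehat Sg_\hbar\big\|\le C\hbar^{j/2}\|S\|^C.\tag{A.2}$$

*Proof of Proposition 2.2.* For metaplectic operators, (Q1) is exact and (Q2) follows from (2.2).

For a Hamiltonian, the transported Gaussian solves the Schrödinger equation of the quadratic Taylor polynomial along the orbit, once the usual phase is included. Applying (A.2) with $j=3$ and Duhamel's formula in $\mathcal H_N$ gives (Q1).

The higher order construction of [CR97] gives approximate solutions that are polynomials times this Gaussian. Their errors are arbitrarily high powers of $\hbar$ in the rescaled Schwartz seminorms. Thus (A.1) and Duhamel's formula give (Q2).

Both properties pass to products, the second by inserting (2.1). ∎

*Proof of Proposition 3.3.* Iterating (Q1) shows that, for $0\le t\le m$,
$$\big\|U^t|z\rangle-e^{i\theta}|\phi^tz,D\phi^t(z)\rangle\big\|\le\hbar^{1/3}.\tag{A.3}$$

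(i) Combine (A.3) with (2.2), and use $J_m\le\hbar^{-1/100}$.

(ii) Let $B_t$ be the set of endpoints of pseudo-orbits of length $t$ starting at $z$. By (Q2),
$$\|1_{B_{t+1}^c}VUV^*1_{B_t}\|=O(\hbar^\infty),$$
uniformly in $t$ and $z$. Since $VUV^*$ is a contraction, induction gives $\|1_{B_t^c}VU^t|z\rangle\|\le t\,O(\hbar^\infty)$. If $z'\notin B_m$, insert (2.1) before the last factor of $U$ and apply (Q2) once more.

(iii) Telescope the product $K_w$, using $\int A_q^*A_q\,d\nu=I$ and $\int|f_q|^2d\nu=1$. The $L^2(\nu^m\times\mu)$ norm in question is at most
$$\sum_{t<m}\left(\iint\big\|(A_q-f_q(\phi^tz))U^t|z\rangle\big\|^2\,d\nu\, d\mu\right)^{1/2}.$$
For a smooth measurement, the norm inside the integral is $O(\hbar^{1/3})$, by (A.3) and (A.2) with $j=1$.

For a projective measurement, the same bound follows from Gaussian decay when $\phi^tz$ is farther than $\hbar^{1/4}$ from the faces of the boxes. The remaining $z$ have measure $O(\hbar^{1/4})$. In both cases the sum is $O(m\hbar^{1/8})$.

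(iv) Start the chain at $z$. Since $p\le2N^d$, (Q2) gives
$$p_m(z,z')\le2N^d\,\mathrm{Prob}\big(\operatorname{dist}(\phi z_{m-1},z')\le r\big)+O(\hbar^\infty).$$
Put $u_t=z_{t+1}-\phi z_t$. By (Q1) and (2.2), the conditional law of $u_t$ is within $C\hbar^{1/2}$ of $\gamma_{D\phi(z_t)}$ in total variation. As long as the chain is a pseudo-orbit, (3.3) shows that this Gaussian is within $C\hbar^{1/3}$ of $\gamma_{D\phi(\phi^tz)}$.

We may therefore couple the $u_t$ with independent Gaussians $\tilde u_t$ having the latter laws. Outside an event of probability at most $\hbar^{1/4}$, we have $u_t=\tilde u_t$ and $|u_t|\le r$ for all $t<m$. Taylor's formula then gives
$$\phi z_{m-1}=\phi^mz+W+O(e^{Cm}r^2),\qquad W=\sum_{t=0}^{m-2}D\phi^{m-1-t}(\phi^{t+1}z)\,\tilde u_t.$$

The term $t=0$ alone has covariance at least $\frac\hbar2D\phi^m(z)D\phi^m(z)^T$. If the $s_i$ are the singular values of $D\phi^m(z)$, the probability that $W$ lies in any given ball of radius $2r$ is consequently at most
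$$C\prod_i\min\big(1,\,r\hbar^{-1/2}s_i^{-1}\big)\le C\hbar^{-2d\varepsilon}J_m(z)^{-1}.$$
Since $\hbar^{1/4}\le J_m(z)^{-1}$, this proves (iv). ∎

## Appendix B. Counting Pseudo-Orbits

### B.1. A Convexity Inequality

Fix $\eta>0$. Call $z$ *$\ell$-regular* if it has an Oseledets splitting and
$$\|\pi_i(z)D\phi^{-t}(\phi^tz)\|\le e^{-\lambda_i(z)t+\eta\ell}\qquad\text{for all }i\text{ and }|t|\le\ell .$$
By (E1), the measure of the set of $\ell$-regular points tends to $1$ as $\ell\to\infty$. Put $\varrho=e^{-4\Lambda\ell}$.

**Lemma B.1.** *Let $\ell$ be large and $r\le\varrho$. Let $(y_t)$ and $(y_t')$, $|t|\le\ell$, be pseudo-orbits such that $y_0$ and $y_0'$ lie within $\varrho$ of one $\ell$-regular point. Then $D_t=\operatorname{dist}(y_t,y_t')+r$ satisfies*
$$D_0\le e^{2\eta\ell}\sqrt{D_\ell D_{-\ell}} .$$

*Proof.* Let $z$ be the regular point. By (3.3), both sequences remain within $3e^{\Lambda\ell}\varrho$ of the orbit of $z$. Their difference $v_t=y_t'-y_t$ obeys
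$$v_{t+1}=D\phi(\phi^tz)v_t+e_t,\qquad |e_t|\le2r+Ce^{\Lambda\ell}\varrho|v_t|.$$
Applying (3.3) from either endpoint gives $|v_t|\le4e^{2\Lambda\ell}D_{\pm\ell}$. Hence
$$e_*:=\max_t|e_t|\le3\min(D_\ell,D_{-\ell}).$$

Suppose that $\lambda_i\ge0$. Solve the recurrence for $v_0$, once from time $\ell$ and once from time $-\ell$. Regularity gives
$$|\pi_iv_0|\le e^{\eta\ell}\big(e^{-\lambda_i\ell}|v_\ell|+\ell e_*\big),\qquad|\pi_iv_0|\le e^{\eta\ell}e^{\lambda_i\ell}\big(|v_{-\ell}|+\ell e_*\big).$$
For nonnegative numbers, $\min(a+b,b')\le\sqrt{ab'}+b$. The exponent $\lambda_i$ therefore cancels, leaving
$$|\pi_iv_0|\le e^{\eta\ell}\Big(\sqrt{|v_\ell|(|v_{-\ell}|+\ell e_*)}+\ell e_*\Big)\le5\ell e^{\eta\ell}\sqrt{D_\ell D_{-\ell}}.$$
The case $\lambda_i\le0$ is symmetric. Summing over $i$ proves the lemma. ∎

The lemma treats zero and nonzero exponents alike. This is why no hyperbolicity assumption is needed.

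### B.2. Proof of Proposition 3.4

**The invariant sets.** Consider the joint classical law of $(z,w)$. Given $z$, the variables $-\log|f_{q_t}(\phi^tz)|^2$ are independent, with bounded means and variances. By Chebyshev's inequality and the ergodic theorem,
$$-m^{-1}\log|F_w(z)|^2\to\bar s(z)$$
in probability. The limit is bounded and invariant, with mean $h_{\rm noise}$.

By (E2), $-m^{-1}\log P^{(m)}(w)$ also has an invariant limit. This limit is a tail function of the record. Kolmogorov's zero–one law, applied conditionally on $z$, shows that it is an invariant function $\bar h(z)$. Its mean is $h_{\rm cl}$. It is bounded, because $P^{(m)}\le C^m$ and, for every $a$,
$$\mathrm{Prob}\big(P^{(m)}(w)\le e^{-am}\big)\le\nu(\Omega)^me^{-am}.$$

Partition $X$ into finitely many invariant sets $Y$ on each of which $\lambda^+$, $\bar s$ and $\bar h$ oscillate by at most $\delta$. Let $\lambda_Y,s_Y,h_Y$ be their averages over $Y$.

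Choose $R\ge16d\Lambda/\delta$, and write $m=R\ell$. Given $L$, take $\varepsilon$ and $\eta$ so small that
$$2dL\big(\varepsilon+c\eta(RL)^2\big)<1.\tag{B.1}$$

**Labels.** Partition $X$ into equal cubes of diameter between $\varrho/4$ and $\varrho/2$. The *label* of $z$ is the list of the cubes containing $\phi^{i\ell}z$ for $0\le i<R$. Let $Q(z)$ be the set of points with the same label as $z$.

Let $Z$ be the union of the faces of the boxes defining the $f_q$. In the smooth case, take $Z=\varnothing$. Define $G_w$ to be the set of $z\in Y$ satisfying the following conditions.

1. For $0\le i<R$, the point $\phi^{i\ell}z$ is $\ell$-regular and $J_\ell(\phi^{i\ell}z)\le e^{\ell(\lambda_Y+2\delta)}$.
2. $J_m(z)\ge e^{m(\lambda_Y-2\delta)}$.
3. $e^{-m(s_Y+2\delta)}\le|F_w(z)|^2\le e^{-m(s_Y-2\delta)}$, and $P^{(m)}(w)\le e^{-m(h_Y-2\delta)}$.
4. For $0\le t<m$, $\operatorname{dist}(\phi^tz,Z)>e^{-\ell}$ and $|f_{q_t}(\phi^tz)|\ge e^{-\ell}$.
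5. $\mu(Q(z))\ge e^{-m(\lambda_Y+4\delta)}$.

Assertion (b) is part of this definition.

**Proof of (a).** Given $z\in Y$, conditions 1–3 hold with probability tending to $1$, by the limits above and (E1). Condition 4 fails with probability $O(me^{-\ell})$.

For condition 5, let $y$ be a point of one of the cubes. The image of that cube under $\phi^\ell$ lies within $e^{\Lambda\ell}\varrho^2\le\varrho$ of its image under the linearization at $y$. By comparing volumes, the image meets at most $CJ_\ell(y)$ cubes. So the points satisfying condition 1 have at most
$$C\varrho^{-2d}\big(Ce^{\ell(\lambda_Y+2\delta)}\big)^{R-1}\le e^{m(\lambda_Y+3\delta)}$$
different labels, for large $\ell$. Those among them that violate condition 5 have total measure at most $e^{-\delta m}$. This proves (a).

**The number of labels compatible with a word.** Let $z\in G_w$ and $y\in Q(z)$. Then $\operatorname{dist}(\phi^ty,\phi^tz)\le e^{-3\ell}$ for $0\le t<m$. Condition 4 gives
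$$|F_w(y)|\ge(1-Ce^{-2\ell})^m|F_w(z)|\ge\tfrac12|F_w(z)|.$$
By conditions 3 and 5, each label occurring in $G_w$ contributes at least $\frac14e^{-m(\lambda_Y+s_Y+6\delta)}$ to $P^{(m)}(w)=\int|F_w|^2d\mu$. The upper bound on $P^{(m)}(w)$ in condition 3 therefore implies
$$\#\{\text{labels occurring in }G_w\}\le4e^{m(\lambda_Y+s_Y-h_Y+8\delta)}.\tag{B.2}$$

**Proof of (c).** Take two elements $(z_j)$ and $(z_j')$ of $\mathcal C(\mathbf w)$. Suppose that $z_0=z_0'$, that $z_L=z_L'$, and that $z_j$ and $z_j'$ have the same label for every $j<L$. Choose pseudo-orbits $(y_t)$ and $(y_t')$, $0\le t\le Lm$, that pass through these points at the times $jm$.

Consider a time $jm+i\ell$ with $j<L$ and $0\le i<R$. By (3.3), both pseudo-orbits are then within $\varrho/2+\hbar^{1/3}\le\varrho$ of the regular point $\phi^{i\ell}z_j$. Lemma B.1 applies at every interior multiple of $\ell$. Thus $a_k=\log D_{k\ell}$ satisfies
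$$2a_k\le a_{k-1}+a_{k+1}+4\eta\ell\quad(0<k<RL),\qquad a_0=a_{RL}=\log r.$$
It follows that $a_k-2\eta\ell k(RL-k)$ is convex in $k$, and so is at most $\log r$. In particular,
$$\operatorname{dist}(z_j,z_j')\le re^{\eta\ell(RL)^2}\qquad(0\le j\le L).$$

Hence, once the endpoints and the labels are fixed, the possible $(z_1,\dots,z_{L-1})$ fill a volume of at most
$$\big(Cre^{\eta\ell(RL)^2}\big)^{2d(L-1)}\le N^{1-d(L-1)},$$
by (B.1). Integrate over the endpoints and sum over the labels, using (B.2). This proves (c). ∎

## References

[AF94] R. Alicki, M. Fannes. Defining quantum dynamical entropy. *Lett. Math. Phys.* 32 (1994).

[An08] N. Anantharaman. Entropy and the localization of eigenfunctions. *Ann. of Math.* 168 (2008).

[AN07] N. Anantharaman, S. Nonnenmacher. Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold. *Ann. Inst. Fourier* 57 (2007).

[Ba85] A. Barron. The strong ergodic theorem for densities: generalized Shannon–McMillan–Breiman theorem. *Ann. Probab.* 13 (1985).

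[B+03] F. Benatti, V. Cappellini, M. De Cock, M. Fannes, D. Vanpeteghem. Classical limit of quantum dynamical entropies. arXiv:quant-ph/0308069.

[BD96] A. Bouzouina, S. De Bièvre. Equipartition of the eigenfunctions of quantized ergodic maps on the torus. *Comm. Math. Phys.* 178 (1996).

[BFF22] T. Benoist, M. Fraas, J. Fröhlich. The appearance of particle tracks in detectors II: the semi-classical realm. arXiv:2202.09558.

[BJPP18] T. Benoist, V. Jakšić, Y. Pautrat, C.-A. Pillet. On entropy production of repeated quantum measurements I. *Comm. Math. Phys.* 357 (2018).

[BO22] Y. Borns-Weil, I. Oltman. Particle trajectories for quantum maps. arXiv:2210.03224.

[BP07] L. Barreira, Ya. Pesin. *Nonuniform Hyperbolicity.* Cambridge University Press, 2007.

[CNT87] A. Connes, H. Narnhofer, W. Thirring. Dynamical entropy of $C^*$-algebras and von Neumann algebras. *Comm. Math. Phys.* 112 (1987).

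[CR97] M. Combescure, D. Robert. Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow. *Asymptot. Anal.* 14 (1997).

[FND03] F. Faure, S. Nonnenmacher, S. De Bièvre. Scarred eigenstates for quantum cat maps of minimal periods. *Comm. Math. Phys.* 239 (2003).

[GZ24] J. Galkowski, M. Zworski. Classical–quantum correspondence in Lindblad evolution. Preprint, 2024.

[HRR25] F. Hernández, D. Ranard, C. J. Riedel. Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians. *Comm. Math. Phys.* 406 (2025).

[Ki84] Y. Kifer. Entropy via random perturbations. *Trans. Amer. Math. Soc.* 282 (1984).

[Mo61] S.-T. C. Moy. Generalizations of Shannon–McMillan theorem. *Pacific J. Math.* 11 (1961).

[OA26] OpenAI. Positive metric entropy for the standard map at large parameters. Preprint, github.com/openai/math, 2026.

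[Or74] D. Ornstein. *Ergodic Theory, Randomness, and Dynamical Systems.* Yale University Press, 1974.

[O+00] A. Ostruszka, P. Pakoński, W. Słomczyński, K. Życzkowski. Dynamical entropy for systems with stochastic perturbation. *Phys. Rev. E* 62 (2000).

[OW91] D. Ornstein, B. Weiss. Statistical properties of chaotic systems. *Bull. Amer. Math. Soc.* 24 (1991).

[Pe77] Ya. Pesin. Characteristic Lyapunov exponents and smooth ergodic theory. *Russian Math. Surveys* 32 (1977).

[Ru78] D. Ruelle. An inequality for the entropy of differentiable maps. *Bol. Soc. Brasil. Mat.* 9 (1978).

[Sh96] P. Shields. *The Ergodic Theory of Discrete Sample Paths.* American Mathematical Society, 1996.

[SZ94] W. Słomczyński, K. Życzkowski. Quantum chaos: an entropy approach. *J. Math. Phys.* 35 (1994); erratum, 36 (1995).

[SZ98] W. Słomczyński, K. Życzkowski. Mean dynamical entropy of quantum maps on the sphere diverges in the semiclassical limit. *Phys. Rev. Lett.* 80 (1998); arXiv:chao-dyn/9707008.

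[ZP94] W. Zurek, J. P. Paz. Decoherence, chaos, and the second law. *Phys. Rev. Lett.* 72 (1994).
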